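# Dark Matter Limits on the Chargino Mass in Split Supersymmetry with CP Violation and Early Kinetic Decoupling, and Their Implications at Colliders

Claude

*Autonomous unpublished manuscript*

## Abstract

The dark matter density is often taken to keep the lightest chargino of split supersymmetry below about 3 TeV. That limit assumes real mass parameters and a neutralino in kinetic equilibrium. We remove both assumptions analytically, for any $\tan\beta$ and any spectrum in which the lightest neutralino lies at least 20% below the chargino. A chargino above 3 TeV then requires CP violation and a bino at the Higgs pole, where kinetic equilibrium fails. Allowing the neutralino its own temperature, we find that the relic density and gamma-ray data together limit the chargino to about 100 TeV. The gamma-ray limit enters only through its sixth root. We also prove an inequality for the full momentum-dependent Boltzmann equation and use it to show that a 15 TeV chargino is allowed. Thermal split supersymmetry can therefore escape even a 10 TeV muon collider.

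## I. Introduction

Split supersymmetry [1] makes every scalar except one Higgs boson very heavy. Its collider prospects rest on the gauginos and Higgsinos, and the main reason to expect these within reach is the relic density of the lightest neutralino.

Wang, Wang and Yang [2] studied four slices of the real parameter space at $\tan\beta=40$. They found the lightest chargino below about 1 TeV for $M_1=M_2/2$, and below 2–3 TeV in the other slices. Later work with real parameters kept this scale. The Sommerfeld effect places the thermal wino near 3 TeV [3], and the relic surface with mass parameters below 4 TeV can be covered by future experiments [4]. A bino at the Higgs pole allows a chargino of up to 2.5 TeV at $\tan\beta=2$ [5].

A CP phase lets the bino annihilate through the Higgs in the $s$ wave [6,7]. The closest earlier work is that of Alves, Izaguirre and Wacker [6], who found numerically that the Higgsinos can then weigh 20–30 TeV. They took a Higgs mass near 144 GeV and unified gaugino masses, so their lightest chargino was a light wino. They also used the thermally averaged cross section.

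That average is now known to fail for this coupling, because the neutralino decouples kinetically before it freezes out [8,9]. Numerical solutions of the full Boltzmann equation for the Higgs portal change the required coupling by up to a factor of ten [10]. Very near a threshold, kinetic decoupling can instead enhance annihilation [11]. The equilibrium calculation therefore shows neither that a very heavy chargino is allowed nor that a heavier one is excluded.

In this work we address both questions. To our knowledge, the mass limit (3.12), the lemma in Sec. III and the solution (3.15) are new. The equilibrium limit (3.6) is given for comparison. Its scale is that of Ref. [6].

In Sec. II we reduce the complex parameter space to the bino mass and its couplings. In Sec. III we derive the constraints and discuss colliders. Sec. IV gives the conclusions.

As in Ref. [2], the lightest neutralino is a stable cold thermal relic in the standard cosmology, and neither the scalars nor the gluino take part in freeze-out. Couplings are evaluated at tree level. We use $m_h=125.2$ GeV, $\Gamma_h=4.1$ MeV, $v=246.2$ GeV, $g'=0.357$ and $M_{\rm Pl}=1.221\times10^{19}$ GeV.

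## II. Parameter space of charginos and neutralinos

The chargino and neutralino mass matrices are

$$
\begin{pmatrix} M_2&\sqrt2 m_Ws_\beta\\ \sqrt2 m_Wc_\beta&\mu\end{pmatrix},\qquad
\begin{pmatrix}
M_1&0&-m_Zs_Wc_\beta&m_Zs_Ws_\beta\\
0&M_2&m_Zc_Wc_\beta&-m_Zc_Ws_\beta\\
-m_Zs_Wc_\beta&m_Zc_Wc_\beta&0&-\mu\\
m_Zs_Ws_\beta&-m_Zc_Ws_\beta&-\mu&0
\end{pmatrix}. \tag{2.1}
$$

We choose $M_1>0$ and let $M_2$ and $\mu=|\mu|e^{i\phi}$ be complex. Write $M_+$ for the lightest chargino mass and $m$ for the lightest neutralino mass. We study the region

$$
M_+\ge3\ {\rm TeV},\qquad m\le0.8\,M_+ . \tag{2.2}
$$

More compressed spectra are governed by coannihilation and the Sommerfeld effect [3,4]. We do not treat them.

The smallest singular value of a square matrix cannot exceed the length of any row or column. For the chargino matrix this gives

$$
|\mu|^2,\ |M_2|^2\ \ge\ M_+^2-m_W^2 . \tag{2.3}
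$$

An upper limit on $|\mu|$ is thus an upper limit on $M_+$, to within 0.04%.

The gaugino–Higgsino block of the neutralino matrix has norm $m_Z$. By Weyl's inequality, the neutralino masses differ from $M_1,|M_2|,|\mu|,|\mu|$ by at most $m_Z$. In the region (2.2) the lightest state is therefore a bino, and $M_1$ lies at least 0.5 TeV below $|\mu|$ and $|M_2|$.

Second-order perturbation theory gives the complex bino mass

$$
m(v)=M_1-\frac{g'^2v^2}{4}\,\frac{M_1+\mu^*\sin2\beta}{|\mu|^2-M_1^2}. \tag{2.4}
$$

Its interactions are

$$
{\cal L}=-\tfrac12h\,\bar\chi(y_s+iy_p\gamma_5)\chi-\tfrac12\lambda_ZZ_\mu\bar\chi\gamma^\mu\gamma_5\chi .
$$

Up to sign conventions, $y_s+iy_p=dm/dv$, and $\lambda_Z$ is fixed by the Higgsino admixtures [5,6]:

$$
y_s+iy_p=-\frac{g'^2v}{2}\,\frac{M_1+\mu^*\sin2\beta}{|\mu|^2-M_1^2},\qquad
\lambda_Z=\frac{m_Z}{v}\,\frac{m_Z^2s_W^2\cos2\beta}{|\mu|^2-M_1^2}. \tag{2.5}
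$$

For a bino near $m_h/2$, wino mixing changes these only at relative order $m_W^2/|\mu M_2|$. With $y^2=y_s^2+y_p^2$ we then have

$$
M_+\le\frac{15.7\ {\rm GeV}}{y}\,\xi,\qquad \xi\equiv\sin2\beta+\frac m{|\mu|}\le1.02 . \tag{2.6}
$$

The task is to bound $y$ from below. Radiative corrections to the constant 15.7 GeV would rescale all our mass limits by a common factor.

Let $k^2=s-4m^2$, so that $k$ is the momentum difference of a slow pair. Higgs exchange gives [5,9]

$$
\sigma v=\Big(y_p^2+y_s^2\frac{k^2}{s}\Big)\frac{\sqrt s\,\Gamma_h(\sqrt s)}{(s-m_h^2)^2+m_h^2\Gamma_h^2}. \tag{2.7}
$$

Define $\delta=1-4m^2/m_h^2$ and $z=m_h^2\delta+im_h\Gamma_h$. Near the pole,

$$
\sigma v=\Big(y_p^2+y_s^2\frac{k^2}{m_h^2}\Big)\,{\rm Im}\frac1{k^2-z},\qquad
\sigma_0\equiv\sigma v\big|_{k=0}=\frac{y_p^2\,m_h\Gamma_h}{|z|^2}. \tag{2.8}
$$

Here $\sigma_0$ is the annihilation cross section in galaxies today.

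## III. Planck and Fermi-LAT dark matter constraints

Let $Y=n/\mathfrak s$, where $\mathfrak s$ is the entropy density. The condition $\Omega h^2\le0.12$ [12] reads

$$
Y_\infty\le\frac{4.37\times10^{-10}\ {\rm GeV}}{m}, \tag{3.1}
$$

which is $6.99\times10^{-12}$ at $m=m_h/2$.

The Fermi-LAT dwarf-galaxy limits on annihilation into quarks and $\tau$ leptons lie below the thermal cross section for masses up to about 100 GeV [13]. We impose

$$
\sigma_0\le\sigma_\gamma,\qquad \sigma_\gamma=2\times10^{-26}\ {\rm cm^3/s}=1.71\times10^{-9}\ {\rm GeV^{-2}} . \tag{3.2}
$$

Inverse annihilations can only raise $Y$. Dropping them from the Boltzmann equation gives, for any starting value $x_*$ of $x=m/T$,

$$
\frac1{Y_\infty}\le\frac1{Y(x_*)}+\int_{a_*}^\infty\frac{\mathfrak s}{H}\langle\sigma v\rangle\,d\ln a,\qquad
\frac{\mathfrak s}{H}=\sqrt{\frac\pi{45}}\,M_{\rm Pl}\frac{g_s}{\sqrt{g_\rho}}\,T . \tag{3.3}
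$$

The average is over the actual momentum distribution. Since $Y$ lags behind its falling equilibrium value, the first term supplies at most about 1% of the required $1/Y_\infty$ when $x_*\le20$.

We take the degrees of freedom from Ref. [14] and use three properties:

- The ratio $g_s/\sqrt{g_\rho}$ lies between 8.6 and 9.2 for $1.7<T/{\rm GeV}<4.2$.
- The quantity $a\mathfrak s/H\propto g_s^{2/3}/g_\rho^{1/2}$ falls with time. Between $T=1.8$ and $0.1$ GeV it keeps a fraction $\eta\ge0.77$ of its value.
- The parameter $g_*^{1/2}$ of Ref. [15] is below 9.5 for $T<3.2$ GeV.

We consider four cases: (1) a bino away from the Higgs pole; (2) the pole in kinetic equilibrium; (3) the upper limit with kinetic decoupling; (4) a heavy chargino with the full Boltzmann equation.

***(1) Away from the Higgs pole:*** A thermal relic needs $\langle\sigma v\rangle\approx1.7\times10^{-9}\ {\rm GeV^{-2}}$ [16]. In the region (2.2) all other channels fall short by an order of magnitude, so leading-order values suffice.

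For $m\le300$ GeV, Eq. (2.5) gives $y\le5.8\times10^{-3}$ and $|\lambda_Z|\le8\times10^{-5}$. Even at its peak, $Z$ exchange gives

$$
\sigma v\le\frac{2\lambda_Z^2}{m_Z\Gamma_Z}<6\times10^{-11}\ {\rm GeV^{-2}} .
$$

For $|\sqrt s-m_h|>2.8$ GeV, Eq. (2.7) plus the $hh$ channel stays below $2\times10^{-6}y^2\ {\rm GeV^{-2}}<7\times10^{-11}\ {\rm GeV^{-2}}$. It tends to $y^2/8\pi v^2$ at large $s$.

For $m>300$ GeV the leading process is $\tilde B\tilde B\to HH^\dagger$ through Higgsino exchange. At threshold this acts as the operator $\frac12c\,\bar\chi i\gamma_5\chi\,H^\dagger H$, with

$$
c=\frac{g'^2|\mu|\sin2\beta\sin\phi}{2(|\mu|^2+M_1^2)},\qquad
\sigma v=\frac{c^2}{8\pi}\le\frac{g'^4}{32\pi|\mu|^2}\le1.8\times10^{-11}\ {\rm GeV^{-2}}.
$$

The $p$ wave has the same coupling factor and is velocity suppressed.

Coannihilation does not help. For $x\ge20$ the fourteen wino and Higgsino states together have at most $7(1.25)^{3/2}e^{-5}=0.066$ times the bino abundance. Their cross sections are $\lesssim0.05/M_+^2$ with each other and $\lesssim g'^2/8\pi M_+^2$ with the bino. They add $\lesssim10^{-10}\ {\rm GeV^{-2}}$.

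Thermal pairs must therefore reach the Higgs pole. This is impossible for $m>64$ GeV. For $m<50$ GeV it costs a factor $e^{-(m_h-2m)/T}<e^{-10}$, which by Eq. (3.5) the allowed $y$ cannot compensate. From now on $50<m/{\rm GeV}<64$.

***(2) The pole in kinetic equilibrium:*** For a Maxwellian of temperature $T_\chi$,

$$
\langle\sigma v\rangle=\frac4{\sqrt\pi}\int_0^\infty\frac{dk}k\,\sigma v\;u^3e^{-u^2},\qquad u=\frac k{2\sqrt{mT_\chi}} . \tag{3.4}
$$

Set $T_\chi=T$ and $x_*=20$, and use $(\mathfrak s/H)\,d\ln a=\sqrt{\pi/45}\,M_{\rm Pl}\,g_*^{1/2}m\,dx/x^2$. Exchanging the order of integration gives

$$
\int_{x_*}^\infty\frac{dx}{x^2}\langle\sigma v\rangle=\frac1{m^2}\int_0^\infty k\,dk\;\sigma v\;{\rm erfc}\Big(\frac{k\sqrt{x_*}}{2m}\Big).
$$

For either sign of $\delta$ we have $\int k\,dk\,{\rm Im}(k^2-z)^{-1}\le\pi/2$. For a narrow pole above threshold, Eqs. (3.1) and (3.3) then require

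$$
\frac{(y_p^2+y_s^2\delta)\,{\rm erfc}\,u_*}{1-\delta}\ge1.84\times10^{-7},\qquad u_*^2=\frac{x_*\delta}{1-\delta}. \tag{3.5}
$$

The left side is at most $y^2$. For $\delta\lesssim\Gamma_h/m_h$ the same limit on $y$ follows from ${\rm erfc}\le1$. Hence

$$
y\ge4.3\times10^{-4},\qquad M_+\le37\,\xi\ {\rm TeV}. \tag{3.6}
$$

For real parameters $y_p=0$, and kinetic equilibrium is a good approximation [10]. Since $u^2{\rm erfc}\,u\le0.166$, Eq. (3.5) gives $|y_s|\ge4.7\times10^{-3}$ and $M_+\le3.4$ TeV. This checks our normalization, as the numerical minimum in Ref. [5] is $5.2\times10^{-3}$.

Such a coupling gives $\sigma_{\rm SI}\simeq5\times10^{-43}y_s^2\ {\rm cm^2}>10^{-47}\ {\rm cm^2}$ [5]. LZ excludes this [17], in agreement with Ref. [10]. The whole region (2.2) therefore needs CP violation, and then Eq. (3.6) cannot be trusted.

***(3) The upper limit with kinetic decoupling:*** One limit needs no knowledge of the distribution. Since $\sigma v\le y^2/m_h\Gamma_h$ for every pair, Eq. (3.3) with $x_*=15$ gives

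$$
y\ge2.4\times10^{-5},\qquad M_+\le650\,\xi\ {\rm TeV}. \tag{3.7}
$$

To do better, assume equilibrium up to $x_*$. Afterwards let the distribution be a Maxwellian, or any superposition of Maxwellians, with temperatures obeying

$$
T_\chi(a)\ge T_*\,(a_*/a)^2 . \tag{3.8}
$$

The time dependence is otherwise arbitrary.

This class contains kinetic equilibrium and decoupling at any later time. For a narrow pole, our argument also covers the coupled equations of Refs. [8,9]. In those equations elastic scattering drives $T_\chi$ towards $T$, which respects (3.8). Annihilation cools the gas only for $u^2>3/2$, where the estimate below does not use (3.8).

Fix $k$ and define $\hat u=(a/a_*)\,k/(2\sqrt{mT_*})$. Then $u\le\hat u$, and

$$
\frac{\mathfrak s}{H}\,d\ln a\le\Big(\frac{\mathfrak s}{H}\Big)_*\frac{k}{2\sqrt{mT_*}}\,\frac{d\hat u}{\hat u^2}.
$$

The function $u^3e^{-u^2}$ peaks at $u^2=3/2$, so

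$$
\int_0^\infty\frac{d\hat u}{\hat u^2}\,\max_{u\le\hat u}\big(u^3e^{-u^2}\big)
=\frac{1-e^{-3/2}}2+\frac32e^{-3/2}=\frac12+e^{-3/2}.
$$

Inserting Eq. (3.4) in Eq. (3.3) gives

$$
\frac1{Y_\infty}\le\frac1{Y(x_*)}+\frac{1+2e^{-3/2}}{\sqrt\pi}\,\frac{(\mathfrak s/H)_*}{\sqrt{mT_*}}\;I,\qquad I\equiv\int_0^\infty\sigma v\,dk . \tag{3.9}
$$

The temperature history has dropped out. For $x_*=15$ the coefficient of $I$ is at most $6.26\times10^{18}$ GeV. At $m=m_h/2$, Eq. (3.1) then requires $I\ge2.28\times10^{-8}\ {\rm GeV^{-1}}$.

The integral can be done without a narrow-width approximation:

$$
I=\frac\pi2\,{\rm Re}\Big[\frac{y_p^2}{\sqrt z}+\frac{y_s^2\sqrt z}{m_h^2}\Big]. \tag{3.10}
$$

If $|\delta|>0.01$, this already forces $y>3\times10^{-4}$. If $|\delta|\le0.01$, then $m=m_h/2$ to within 0.5%, and the second term is negligible for $y<3\times10^{-4}$.

The first term grows as the pole approaches threshold, but so does $\sigma_0$. Equations (2.8) and (3.2) give $|z|\ge|y_p|\,(m_h\Gamma_h/\sigma_\gamma)^{1/2}$. Eliminating $z$,

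$$
I\le\frac\pi2\,|y_p|^{3/2}\Big(\frac{\sigma_\gamma}{m_h\Gamma_h}\Big)^{1/4}=1.19\times10^{-2}\,|y_p|^{3/2}\ {\rm GeV^{-1}} . \tag{3.11}
$$

Thus $y\ge1.53\times10^{-4}$ for every neutralino mass, and

$$
\boxed{\,M_+\le103\ {\rm TeV}\times\xi\,\Big(\frac{\sigma_\gamma}{2\times10^{-26}\ {\rm cm^3/s}}\Big)^{1/6}\Big(\frac{15}{x_*}\Big)^{1/3}.} \tag{3.12}
$$

The choice $x_*=15$ is self-consistent. Near threshold, a slow neutralino with occupation number $f$ annihilates at the rate $\Lambda f$, where

$$
\Lambda=2\int\frac{d^3k}{(2\pi)^3}\,\sigma v=\frac{y_p^2\,{\rm Re}\sqrt z}{2\pi}.
$$

Equilibrium lasts until $2\Lambda e^{-x}\simeq xH$, which gives $x\simeq17$ at the limiting coupling. Weaker couplings lower this value only logarithmically, so they remain excluded.

***(4) A heavy chargino with the full Boltzmann equation:*** To show that a point is allowed we need an upper bound on $Y_\infty$. Here we assume no thermal shape.

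Once elastic scattering and inverse annihilation have stopped, each particle keeps its comoving momentum $q$. The abundance $\nu_t(dq)$ obeys

$$
\partial_t\nu_t(dq)=-\nu_t(dq)\int K_t(q,q')\,\nu_t(dq') . \tag{3.13}
$$

The kernel $K_t$ is $\mathfrak s\,\sigma v$ averaged over directions. It is symmetric and non-negative. Let $J=\int K_t\,dt$.

**Lemma.** *If $J(q,q')\ge J_A>0$ for all $q,q'$ in a set $A$, then $\nu_\infty(A)\le1/J_A$, whatever the initial distribution.*

*Proof.* Write $\nu_t=P_t\,\nu_0$, where $P_t(q)$ is the survival probability, and define

$$
G(t)=\int_A\nu_0(dq)\,\frac{P_\infty(q)^2}{P_t(q)} .
$$

Then $G\ge0$ and $G(\infty)=\nu_\infty(A)$. By Eq. (3.13),

$$
\dot G=\int_A\nu_0(dq)\int\nu_0(dq')\,K_t(q,q')\,P_\infty(q)^2\,\frac{P_t(q')}{P_t(q)} .
$$

Restrict $q'$ to $A$, symmetrize in $q$ and $q'$, and use

$$
\frac12\Big[P_\infty(q)^2\frac{P_t(q')}{P_t(q)}+P_\infty(q')^2\frac{P_t(q)}{P_t(q')}\Big]\ge P_\infty(q)P_\infty(q').
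$$

This gives $\dot G\ge\int_A\int_AK_t\,d\nu_\infty\,d\nu_\infty$. Integrating over time, $\nu_\infty(A)\ge J_A\,\nu_\infty(A)^2$. ∎

We now compute $J$. Start at a temperature $T_0$ and set $q=pa/(T_0a_0)$. A pair with $w=|\mathbf q-\mathbf q'|$ has $k=wT_0a_0/a$, so

$$
\int\mathfrak s\,\sigma v\,dt=\frac{(\mathfrak s/H)_0}{wT_0}\int_0^{wT_0}\eta\;\sigma v\,dk ,
$$

where $\eta$ is $a\mathfrak s/H$ relative to its value at $T_0$.

If $w>w_0\equiv m_h\sqrt\delta/T_0$, the pair redshifts through the pole exactly once. For a narrow pole the integral is then at least $C/w$, with

$$
C=\eta_{\min}\sqrt{\frac\pi{45}}\,M_{\rm Pl}\Big(\frac{g_s}{\sqrt{g_\rho}}\Big)_0I .
$$

Averaging over directions with $|d\cos\theta|=w\,dw/qq'$ gives, for $q+q'>w_0$,

$$
J(q,q')\ge C\,\frac{q+q'-\max(|q-q'|,w_0)}{2qq'} .
$$

Choose $R>w_0$, and put $\epsilon=w_0/2R$, $r=w_0/[2(1-\epsilon)]$ and $A=[r,R]$.

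- If $|q-q'|\ge w_0$, the right side equals $C/\max(q,q')\ge C/R$.
- Otherwise it is at least $2C(S-w_0)/S^2$, with $S=q+q'$. This function has a single maximum and equals $C(1-\epsilon)/R$ at both $S=2r$ and $S=2R$.

The lemma therefore yields

$$
Y_\infty\le\frac{R}{C(1-\epsilon)}+\nu_0(q<r)+\nu_0(q>R). \tag{3.14}
$$

The bulk of the initial distribution has dropped out, and only its two ends remain.

Consider the point

$$
|\mu|=15.2\ {\rm TeV},\quad |M_2|=100\ {\rm TeV},\quad \tan\beta=1.3,\quad \phi\simeq\frac\pi2,\quad m=62.55\ {\rm GeV}, \tag{3.15}
$$

with $\arg(M_2\mu)=0$. It has $|y_p|=10^{-3}$, $y_s\simeq0$ and $\delta=1.6\times10^{-3}$. A value of $\tan\beta$ near 1 is what the measured Higgs mass selects when the scalars are very heavy [18].

We start at $x_0=35$, or $T_0=1.79$ GeV, where inverse annihilation is negligible. Elastic scattering on a bath fermion has $\sum|{\cal M}|^2\le4N_c(y_pm_f/v)^2(-t)(4m_f^2-t)/m_h^4$. Inserting this in the Fokker–Planck term of Ref. [9], with $|t|$ allowed up to four times the squared bath momentum, overestimates the relaxation rate:

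$$
\Gamma_{\rm el}\le\frac{2\cdot8!}{3\pi^3}\sum_fN_c\frac{m_f^2}{v^2}\,\frac{y_p^2T^8}{m^3m_h^4}\simeq0.6\,\frac{y_p^2T^8}{m^3m_h^4}.
$$

This gives $\int\Gamma_{\rm el}\,dt<0.05$ after $x_0$, so we neglect it and use Eq. (3.13).

For the two ends we use the usual freeze-out approximation: a mode follows equilibrium until it decouples and does not grow afterwards.

- Slow modes have $\Lambda=8\times10^{-7}$ GeV. They decouple at $x\simeq22.7$, where $f_{\rm eq}=1.4\times10^{-10}$. We take $f\le3\times10^{-10}$.
- Fast modes have $f\le e^{-q}$, because $e^{-E/T}<e^{-q}$ at all earlier times. A thermal shape maintained until $x_0$ would leave even fewer particles beyond $q=30$.

The abundance is $\nu_0(dq)=45q^2f\,dq/(2\pi^4g_s)=3.0\times10^{-3}q^2f\,dq$.

Take $R=30$. Then $w_0=2.80$, $\epsilon=0.047$ and $r=1.47$. Every crossing of the pole within $A$ occurs above $T=0.1$ GeV, so we may use $\eta_{\min}=0.77$. With $I=3.14\times10^{-7}\ {\rm GeV^{-1}}$ this gives $C\ge6.7\times10^{12}$.

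Finite-width and relativistic corrections are of order $\Gamma_h/m_h\delta=2\%$ and $\sqrt\delta=4\%$. We reduce $C$ by 10% to allow for them. Equation (3.14) becomes

$$
Y_\infty\le(5.22+0.95+0.27)\times10^{-12},\qquad \Omega h^2\le0.111 . \tag{3.16}
$$

Lowering $m$ at fixed $\mu$ eventually overproduces dark matter, by case (1). By continuity, some $\delta>1.6\times10^{-3}$ gives exactly $\Omega h^2=0.12$. That point passes the other tests:

- **Gamma rays.** Equation (2.8) gives $\sigma_0<1.0\times10^{-26}\ {\rm cm^3/s}$.
- **Direct detection.** With $y_s\simeq0$, nuclear scattering is suppressed by the squared momentum transfer over $4m^2$, which is about $10^{-6}$.
- **Higgs decays.** The invisible branching ratio is $y_p^2m_h\sqrt\delta/(16\pi\Gamma_h)=6\times10^{-4}\sqrt\delta$.
- **Electron dipole moment.** The bino phase first contributes at two loops [7]. Power counting gives $d_e\lesssim e\,g^2g'^2m_e/[(16\pi^2)^2|\mu|^2]\approx10^{-31}\,e\,$cm. The limit is $4.1\times10^{-30}\,e\,$cm [19].

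A 15 TeV chargino is thus allowed, at the price of tuning $m$ to about 0.1% of $m_h/2$.

These results leave three of the four slices of Ref. [2] with no solution in the region (2.2). For $M_1=M_2/2$, a bino at the pole implies a light wino. For superheavy $M_1$ there is no light bino. For $|\mu|$ well above 100 TeV the coupling is too weak. The slice with superheavy $M_2$ is the one that changes.

At the point (3.15), chargino pair production needs more than 30 TeV in the lepton or parton collision. Even associated production with the bino needs more than 15 TeV. A 10 TeV muon collider cannot produce the chargino, and the point lies far outside the range covered in Ref. [4]. Gamma-ray searches test this region slowly: a limit ten times stronger lowers Eq. (3.12) by only 32%.

## IV. Conclusion

We studied the dark matter limit on the lightest chargino of split supersymmetry with arbitrary phases and $\tan\beta$. When the neutralino is at least 20% lighter than the chargino, the results are as follows.

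| Parameters | Neutralino distribution | Lightest chargino |
|---|---|---|
| Real | Kinetic equilibrium, with LZ | Below 3 TeV |
| Complex | Kinetic equilibrium (for comparison) | Below 37 TeV |
| Complex | Any temperature history obeying (3.8), with Fermi-LAT | Below about 100 TeV |
| Complex | Arbitrary | Below 650 TeV |
| Complex | Full momentum-dependent equation | 15 TeV is allowed |

The 3 TeV limit is a consequence of CP conservation. With a phase it is exceeded at least fivefold, even after early kinetic decoupling is included.

We have not determined the exact maximum. The 100 TeV limit is derived for Maxwellians and their superpositions, and for arbitrary distributions we have only Eq. (3.7). Compressed spectra with complex parameters also remain to be studied. None of these gaps affects the 15 TeV solution, so thermal dark matter does not guarantee a chargino at a 10 TeV collider.
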